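\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\lam{\lambda}
\def\gam{\gamma}
\def\Bk{{\mathcal B}}
\newcommand{\Leb}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{{\frac{1}{2}}}

\begin{document}

\title[Pair correlations for finite Bernoulli convolutions]{Pair correlations for finite Bernoulli convolutions: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Benjamini and Solomyak proved that, after averaging over the parameter $\lam$, finite Bernoulli convolutions show no attraction for $1/2<\lam<0.668$ and no repulsion for $1/2<\lam<1$. The first statement depends on a computer search of Shmerkin and Solomyak, which excludes double zeros of $\{0,\pm1\}$ power series. We prove both statements using only calculus. The search is replaced by one differential inequality and a table of six lines, evaluated at the single point $0.668$.
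\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

Pair correlations test whether a deterministic point set looks random on the scale of its mean spacing; see \cite{RS} for the fractional parts of $\alpha n^d$. Benjamini and Solomyak \cite{BS} applied this test to finite Bernoulli convolutions. For $\lam\in(\half,1)$ and a word $a\in\{0,1\}^N$, put
$$
x_a(\lam)=(1-\lam)\sum_{n=0}^{N-1}a_n\lam^n .
$$
The pair correlation function of these $2^N$ points is
$$
R_2(s,\lam,2^N)=\frac1{2^N}\,\#\Bigl\{(a,b):\ a\ne b,\ |x_a(\lam)-x_b(\lam)|\le \frac{s}{2^N}\Bigr\}.
$$
(For each $N$, the points are distinct for all but finitely many $\lam$, so the treatment of coincidences does not affect integrals in $\lam$.) The main results of \cite{BS}, Theorems 2.1 and 2.3 there, bound the average of $R_2$ over $\lam$ from above and from below by multiples of $s$.

The upper bound is the hard one. It uses the transversality method of Pollicott and Simon \cite{PoS}, Solomyak \cite{So}, and Peres and Solomyak \cite{PS1,PS2}. The averaging takes a few lines, once it is known that no member of
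$$
\Bk=\Bigl\{1+\sum_{n=1}^\infty c_nt^n:\ c_n\in\{-1,0,1\}\Bigr\}
$$
has a multiple zero in $[\half,0.668]$. This fact carries all the difficulty, and \cite{BS} quotes it from Shmerkin and Solomyak \cite{SS}. Their proof divides the parameter range into small intervals and searches the tree of initial parts of power series on each of them. It uses a C++ program derived from an algorithm of Bandt \cite{Ba}, together with an analysis of floating-point errors. We know of no earlier proof without a computer. The classical comparison with $(*)$-functions \cite{So,PS1} allows all coefficients in $[-1,1]$, and so cannot pass $0.6491\ldots$, where that larger class has a double zero \cite{So,BBBP}.

This note gives a proof on the full interval which can be checked by hand and quotes no result from these papers. There are two new steps. The first is the inequality
$$
\Bigl(t\frac{d}{dt}-4\Bigr)\Bigl(t\frac{d}{dt}-14\Bigr)f>0\quad\mbox{on }(0,0.668],\qquad f\in\Bk .
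$$
It turns a multiple zero anywhere in the interval into two linear inequalities at the right endpoint, so no subdivision is needed. The second step is to show that a series satisfying these inequalities is a fixed $(*)$-function minus a sum of monomials. Since the monomials all have the same sign, each exponent is then confined from both sides, and six cases exhaust the possibilities.

The idea of discarding initial parts by their values and derivatives is that of \cite{Ba,SS}, and $(*)$-functions come from \cite{So}. Our choice of $(*)$-function was suggested by the nearly extremal polynomial in \cite[Example 3.5]{SS}. The passage from transversality to pair correlations follows \cite{PS1,PS2,BS} and is included for completeness. For the lower bound we keep the greedy expansion used in \cite{BS}, but a change of sign replaces the estimate of the derivative from below.

\section{Results}

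\begin{theorem}[{\cite[Theorem 2.1]{BS}}]\label{th-upper}
For every interval $I=[\lam_0,\lam_1]\subset(\half,0.668]$ there is a constant $C_1$ such that
\begin{equation}\label{eq-upper}
\int_I R_2(s,\lam,2^N)\,d\lam\le C_1s\qquad\mbox{for all } N\ge1,\ s>0 .
\end{equation}
\end{theorem}

{\bf Remarks.} 1. Any proof has to exclude multiple zeros, at least for polynomials. If a polynomial in $\Bk$ of degree less than $N$ has a multiple zero in a nondegenerate interval $I$, then one pair of words contributes at least ${\rm const}\cdot\sqrt s$ to the integral for small $s$, and (\ref{eq-upper}) fails.

2. It is asked in \cite{BS} whether (\ref{eq-upper}) extends to all compact intervals in $(\half,1)$. It does not, since
$$
1-t-t^2+t^4-t^5+t^7+t^8=(1-t^2-t^3)^2(1-t+t^2)
$$
has a double zero at $0.7548\ldots$

\begin{theorem}[{\cite[Theorem 2.3]{BS}}]\label{th-lower}
For every interval $J=[\alpha,\beta]$ with $\half<\alpha<\beta<1$ there are $c>0$ and $N_0$ such that
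\begin{equation}\label{eq-lower}
\int_J R_2(s,\lam,2^N)\,d\lam\ge cs\qquad\mbox{for all } N\ge N_0,\ 0<s\le 2^N .
\end{equation}
\end{theorem}

{\bf Remark.} In \cite{BS} the integral is over $(\lam_0-\eps,\lam_0+\eps)$, and $s$ ranges over a fixed interval $(0,L)$. That form follows for large $N$, with a constant independent of $L$, by taking $J$ inside the interval of integration. The statement in \cite{BS} is printed for all $N\ge1$, but its proof assumes that $N$ is large. This restriction is necessary: for $N=1$ we have $R_2(s,\lam,2)=0$ whenever $s<2(1-\lam)$.

\section{Proofs}

Throughout, $r=0.668$. The numerical values that we use are listed in the Appendix. The main task is the following form of the Shmerkin--Solomyak transversality bound. (The computation in \cite{SS} gives more: it locates the smallest double zero at about $0.6684756$. We do not need or reprove this.)

\begin{proposition}\label{prop-trans}
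If $f\in\Bk$, $x\in(0,r]$ and $f(x)=0$, then $f'(x)<0$.
\end{proposition}

It is an immediate consequence of the next two lemmas. Define
$$
D_mu(t)=tu'(t)-mu(t)=t^{m+1}\bigl(t^{-m}u(t)\bigr)' .
$$
The first expression gives $D_mt^n=(n-m)t^n$. The second gives, for $0<x\le r$,
\begin{equation}\label{eq-mono}
u(x)\ge0\ \mbox{ and }\ D_mu\ge0\mbox{ on }[x,r]\quad\Longrightarrow\quad u\ge0\mbox{ on }[x,r].
\end{equation}

\begin{lemma}\label{lem-move}
Let $f\in\Bk$. If $f(x)=0$ and $f'(x)\ge0$ for some $x\in(0,r]$, then
\begin{equation}\label{eq-end}
f(r)\ge0\qquad\mbox{and}\qquad D_mf(r)\ge0\ \mbox{ for all } m\le14 .
\end{equation}
\end{lemma}

{\em Proof.} The operator $D_4D_{14}$ multiplies $t^n$ by $(n-4)(n-14)$. For $n=k+4\ge5$ this factor has modulus $k|k-10|\le k^2+12$; the inequality is obvious for $k\ge10$, and otherwise it says that $(k-2)(k-3)\ge0$. Hence on $(0,r]$
\begin{equation}\label{eq-diff}
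D_4D_{14}f\ \ge\ 56-(39r+24r^2+11r^3)-r^4\sum_{k=1}^\infty(k^2+12)r^k\ >\ 56-41-11\ >\ 0 .
\end{equation}
Since $D_{14}f(x)=xf'(x)\ge0$, we get $D_{14}f\ge0$ on $[x,r]$ from (\ref{eq-mono}). Since $f(x)=0$, a second use of (\ref{eq-mono}) gives $f\ge0$ on $[x,r]$. Finally, $D_mf=D_{14}f+(14-m)f$. \qed

\begin{lemma}\label{lem-end}
No $f\in\Bk$ satisfies {\rm(\ref{eq-end})}.
\end{lemma}

{\em Proof.} Suppose that $f$ does. Let
$$
h(t)=1-t-t^2-t^3+\sum_{n\ge4}t^n=\frac{1-2t+2t^4}{1-t},
$$
so that
$$
f(t)=h(t)+\sum_{n=1}^3b_nt^n-\sum_{n\ge4}b_nt^n,\qquad b_n\in\{0,1,2\}.
$$
We first show that $b_1=b_2=b_3=0$. The inequality $D_4f(r)\ge0$ gives
$$
\sum_{n\ge1}|n-4|\,b_nr^n\le D_4h(r)<0.41<r^3+r^5 .
$$
If one of $b_1,b_2,b_3$ is nonzero, its term is at least $r^3$, and therefore $b_5=0$. Then $b_4$ is the only $b_n$ which can contribute positively to $D_6f(r)$, and
$$
D_6f(r)\le D_6h(r)-3r^3+4r^4<0.03-0.89+0.80<0,
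$$
contrary to (\ref{eq-end}).

Thus $f=h-t^{n_1}-t^{n_2}-\cdots$, where the sequence $4\le n_1\le n_2\le\cdots$ may be empty, finite or infinite. Suppose that $n_1,\ldots,n_j$ exist, where $j\ge0$, and write
$$
f=v-g,\qquad v=h-\sum_{i\le j}t^{n_i},\qquad g=\sum_{i>j}t^{n_i}.
$$
We claim that, for integers $\ell$ and $m\le14$,
\begin{equation}\label{eq-rule}
v(r)<r^\ell\ \mbox{ and }\ rv'(r)<mv(r)\quad\Longrightarrow\quad n_{j+1}\mbox{ exists and }\ \ell<n_{j+1}<m .
\end{equation}
Indeed, by (\ref{eq-end}),
$$
\sum_{i>j}(n_i-m)r^{n_i}=D_mg(r)\le D_mv(r)<0,
$$
so $n_{j+1}$ exists and is less than $m$. Also $r^{n_{j+1}}\le g(r)\le v(r)<r^\ell$, so $n_{j+1}>\ell$.

Now apply (\ref{eq-rule}) repeatedly, starting from $v=h$. The entries below are rounded to four decimals.
$$
\begin{array}{l|rcc|rcc|c}
v & \ell & v(r) & r^\ell & m & rv'(r) & mv(r) & n_{j+1}\\ \hline
h                & 4  & 0.1874 & 0.1991 & 7  & 1.1510 & 1.3121 & 5\mbox{ or }6\\ \hline
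h-t^6            & 5  & 0.0986 & 0.1330 & 7  & 0.6179 & 0.6902 & 6\\
h-2t^6           & 8  & 0.0097 & 0.0396 & 9  & 0.0848 & 0.0877 & \mbox{none}\\ \hline
h-t^5            & 7  & 0.0544 & 0.0594 & 9  & 0.4860 & 0.4899 & 8\\
h-t^5-t^8        & 10 & 0.0148 & 0.0177 & 12 & 0.1688 & 0.1775 & 11\\
h-t^5-t^8-t^{11} & 13 & 0.0030 & 0.0053 & 14 & 0.0388 & 0.0416 & \mbox{none}
\end{array}
$$
If $n_1=6$, we arrive at $8<n_3<9$. If $n_1=5$, we arrive at $13<n_4<14$. Both are impossible. This proves the lemma, and with it Proposition~\ref{prop-trans}. \qed

\medskip

{\em Proof of Theorem~\ref{th-upper}.} From here on the argument is the standard one \cite{PS1,PS2,BS}. Give $\Bk$ the product topology. The function $(f,t)\mapsto\max\{|f(t)|,-f'(t)\}$ is continuous on the compact space $\Bk\times[0,r]$, and it is positive by Proposition~\ref{prop-trans}. Let $\delta>0$ be its minimum.

If $0<\rho<\delta$, then $f'\le-\delta$ wherever $|f|\le\rho$ in $[0,r]$. In particular, $f$ crosses the levels $\pm\rho$ only downwards, so the set where $|f|\le\rho$ is an interval, possibly empty, of length at most $2\rho/\delta$. Writing $\Leb$ for Lebesgue measure, we obtain
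\begin{equation}\label{eq-level}
\Leb\{t\in[0,r]:\ |f(t)|\le\rho\}\le 2\rho/\delta\qquad\mbox{for all } f\in\Bk,\ \rho>0,
\end{equation}
the case $\rho\ge\delta$ being trivial.

There are $4^N2^{-k-1}$ ordered pairs of words $(a,b)$ which first differ at the index $k$. For such a pair, $x_a(\lam)-x_b(\lam)=\pm(1-\lam)\lam^kf(\lam)$ with $f\in\Bk$. Since $1-\lam>1/4$ on $I$, the pair is counted in $R_2(s,\lam,2^N)$ only if $|f(\lam)|\le4s\lam_0^{-k}2^{-N}$. By (\ref{eq-level}),
$$
\int_IR_2(s,\lam,2^N)\,d\lam\le\frac1{2^N}\sum_{k=0}^{N-1}\frac{4^N}{2^{k+1}}\cdot\frac{8s}{\delta\lam_0^k2^N}\le\frac{4s}{\delta}\sum_{k=0}^\infty(2\lam_0)^{-k},
$$
and the series converges because $\lam_0>\half$. \qed

\medskip

{\em Proof of Theorem~\ref{th-lower}.} Fix $\gam\in(\alpha,\beta)$. Since $\gam>\half$, choosing digits $c_n\in\{0,1\}$ greedily keeps $1-\sum_{n=1}^mc_n\gam^n$ in $[0,\gam^m]$ for every $m$. Thus $F(t)=1-\sum_{n\ge1}c_nt^n$ vanishes at $\gam$. It is strictly decreasing, so $F(\alpha)>0>F(\beta)$. Choose $k\ge1$ with
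$$
2\beta^k/(1-\beta)<\min\{F(\alpha),-F(\beta)\},
$$
and let $N\ge N_0:=k$.

There are $4^{N-k}$ pairs $(a,b)$ whose first $k$ digits are $10\ldots0$ and $0c_1\ldots c_{k-1}$, respectively. For each of them, $f(t)=\sum_{n<N}(a_n-b_n)t^n$ is within $2\beta^k/(1-\beta)$ of $F$ on $J$. Hence $f$ changes sign and has a zero $z\in J$. Since $|f'|\le(1-\beta)^{-2}$ on $J$, we have $|x_a(\lam)-x_b(\lam)|\le|f(\lam)|\le s2^{-N}$ for all $\lam\in J$ within distance $d=(1-\beta)^2s2^{-N}$ of $z$. As $d\le1$, these $\lam$ have measure at least $\min\{|J|,d\}\ge|J|d$. Therefore
$$
\int_JR_2(s,\lam,2^N)\,d\lam\ge2^{-N}4^{N-k}|J|d=4^{-k}|J|(1-\beta)^2s,
$$
which is (\ref{eq-lower}). \qed

\section{Appendix: numerical values}

The powers of $r=0.668$ used above are, to six decimals,
$$
\begin{array}{c|ccccc}
n & 2 & 3 & 4 & 5 & 6\\
r^n & 0.446224 & 0.298078 & 0.199116 & 0.133009 & 0.088850\\ \hline
n & 7 & 8 & 10 & 11 & 13\\
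r^n & 0.059352 & 0.039647 & 0.017691 & 0.011818 & 0.005273
\end{array}
$$
In (\ref{eq-diff}) we have $39r+24r^2+11r^3<40.1$, $r^4<1/5$, and
$$
\sum_{k=1}^\infty(k^2+12)r^k=\frac{r(1+r)}{(1-r)^3}+\frac{12r}{1-r}<30.5+24.2<55 .
$$
For Lemma~\ref{lem-end}, again to six decimals,
$$
h(r)=\frac{1-2r+2r^4}{1-r}\approx0.187445,\qquad
rh'(r)=\frac{r\,(h(r)-2+8r^3)}{1-r}\approx1.151024 .
$$
These give $D_4h(r)\approx0.4012$ and $D_6h(r)\approx0.0264$. Passing from $v$ to $v-t^n$ in the table subtracts $r^n$ from $v(r)$ and $nr^n$ from $rv'(r)$. Computing every entry in this way from the six-decimal values incurs an error below $10^{-4}$, whereas each inequality in the table holds with a margin above $2\cdot10^{-3}$.

\end{document}
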